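\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Mean}{\mathcal{M}}

\begin{document}

\title{A short proof of Weyl's equidistribution theorem for generalized polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergelson, H{\aa}land Knutson and Son proved that the dilates $(\lambda q(n))_{n\in\Z}$ of a generalized polynomial $q$ are well distributed mod~$1$ for all $\lambda$ outside a countable set exactly when $|q(n)|$ tends to infinity outside a set of density zero. Their proof rests on Leibman's canonical form of generalized polynomials. We give a short proof which needs no canonical form. It compares two nearby values of $\lambda$ on a short interval far from the origin. Apart from Weyl's criterion, the only result we quote is the equidistribution theorem for polynomial orbits on nilmanifolds. The same argument gives the multidimensional version of the theorem.
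\end{abstract}

\section{Introduction}

A real sequence $(y_n)_{n\in\Z}$ is {\em well distributed mod $1$} (w.d.\ mod $1$) if
\[
\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M+1}^{N}f(\{y_n\})=\int_0^1 f(x)\,dx
\]
for every continuous function $f$ on $[0,1]$. Here $\{y\}=y-[y]$, and $[y]$ is the integer part of $y$. By Weyl's theorem \cite{W}, in the uniform version found in \cite{L}, the dilates $(\lambda p(n))_{n\in\Z}$ of a non-constant real polynomial $p$ are w.d.\ mod $1$, with only countably many exceptional $\lambda\in\R$. This paper concerns the same statement for generalized polynomials.

The class $GP$ of {\em generalized polynomials} is the smallest ring of functions $\Z\to\R$ which contains $\R[n]$ and is closed under $q\mapsto[q]$. Typical members are $n\{\sqrt2 n\}$ and $[\pi n^2[\sqrt3 n]]$. A member of $GP$ can be unbounded and still vanish on a set of positive density, as $n[2\{\sqrt2 n\}]$ does, so the hypothesis ``non-constant'' needs a substitute. Following \cite{BKS}, we say that $q\in GP$ is
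\begin{itemize}
\item {\em adequate} if $|q(n)|\to\infty$ as $|n|\to\infty$ outside some set $J\subset\Z$ of density zero;\footnote{The density of $E\subset\Z$ is $\lim_{N\to\infty}|E\cap[-N,N]|/(2N+1)$, when this limit exists.}
\item {\em regular} if the set of $\lambda\in\R$ for which $(\lambda q(n))_{n\in\Z}$ fails to be w.d.\ mod $1$ is at most countable.
\end{itemize}
Our goal is a simple proof of the following theorem of Bergelson, H{\aa}land Knutson and Son \cite[Theorem A]{BKS}.

\medskip\noindent
{\bf Theorem A} [Theorem \ref{main}] \ {\em For generalized polynomials, regularity and adequacy are equivalent.}
\medskip

Particular families had been treated earlier by H{\aa}land \cite{H1,H2}. The proof of the general case in \cite{BKS} uses two theorems of Leibman \cite{Lei2}: the canonical form of a bounded generalized polynomial in terms of a well-ordered family of ``basic'' ones, and the joint equidistribution of that family. It expands $\{\lambda q(n)\}$ by bracket identities and follows the order, complexity and nesting of the resulting terms, in order to find a basic term which is not cancelled.

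The proof below never computes the distribution of $\lambda q(n)$ for any particular $\lambda$. Write $q(n)=b_k(n)n^k+\dots+b_0(n)$ with bounded $b_i$, and let $\delta>0$ be small. On an interval of fixed length near $(t/\delta)^{1/k}$ we have
\[
(\lambda+\delta)q(n)\approx\lambda q(n)+t\,b_k(n).
\]
Thus an arbitrarily small change of $\lambda$ produces the phase $tb_k(n)$, for any $t>0$ we like, provided that we look in the right place. Where $b_k\neq0$, averaging over $t$ kills the Weyl sums. It follows that parameters whose Weyl sums stay uniformly near one nonzero value cannot accumulate, and this gives countability. The argument, which is Lemma \ref{key}, applies to arbitrary bounded sequences $b_i$ as long as the relevant averages converge uniformly.

For generalized polynomials this convergence is a theorem of Bergelson and Leibman \cite{BLei}, which is also used in \cite{BKS}. We do not assume it. In Section \ref{prelim} we derive what we need from the equidistribution theorem for polynomial orbits on nilmanifolds \cite{Lei}, using two matrix identities in place of the induction over bracket expressions in \cite{BLei}.

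Lemma \ref{key} has two antecedents. For $q(n)=n$ its conclusion is the classical countability of the set of nonzero Fourier--Bohr coefficients; see Kahane \cite{K}. The device of following two nearby orbits until they have drifted a prescribed distance apart, in the direction of fastest divergence, is familiar from Ratner's work on unipotent flows \cite{R}.

The method also gives the multidimensional theorem \cite[Theorem B]{BKS}.

\medskip\noindent
{\bf Theorem B} [cf.\ Theorem \ref{multi}] \ {\em Generalized polynomials $q_1,\dots,q_r$ are all adequate if and only if $(\lambda_1q_1(n),\dots,\lambda_rq_r(n))_{n\in\Z}$ is well distributed in $\R^r/\Z^r$ for every $(\lambda_1,\dots,\lambda_r)$ outside a countable union of proper affine subspaces of $\R^r$.}
\medskip

The paper is organized as follows. Section \ref{prelim} establishes the existence of uniform averages. Theorem A is proved in Section \ref{proofA}. Section \ref{proofB}, which is not needed for Theorem A, contains the proof of Theorem B.

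\section{Preliminaries on generalized polynomials}\label{prelim}

We write $e(y)=e^{2\pi i y}$. For a bounded sequence $a:\Z\to\C$ and a finite interval $I\subset\Z$, put
\[
A_I(a)=\frac1{|I|}\sum_{n\in I}a(n),\qquad \Mean(a)=\lim_{|I|\to\infty}A_I(a).
\]
The limit is required to be uniform in the position of $I$. When it exists, we call it the {\em mean} of $a$. By Weyl's criterion, a real sequence $y$ is w.d.\ mod $1$ if and only if $\Mean(e(my))=0$ for every nonzero integer $m$.

Only the expansion \eqref{expansion} and Proposition \ref{means} will be used in Section \ref{proofA}.

\subsection{Representation by matrices}

Let $G_d$ be the group of real upper triangular $d\times d$ matrices with ones on the diagonal, let $\Gamma_d$ be its subgroup of integer matrices, and let $C_d=[0,1)^{d-1}\times\{1\}$. For $g\in G_d$ and a column $m\in\Z^d$, the condition $gm\in C_d$ says that
\begin{equation}\label{recursion}
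m_d=1,\qquad m_i=-\Big[\sum_{j>i}g_{ij}m_j\Big]\quad(i=d-1,\dots,1).
\end{equation}
So the lattice $g\Z^d$ has exactly one point in $C_d$. We denote this point by $\xi(g)$. It depends only on the coset $g\Gamma_d$.

A {\em polynomial matrix} is a map $g:\Z\to G_d$ with entries in $\R[n]$. By \eqref{recursion}, the coordinates of $\xi(g(n))$ are then bounded generalized polynomials. The following converse is a version of the matrix representation in \cite[Section 6]{BLei}.

\begin{lemma}\label{matrix}
Given $q_1,\dots,q_l\in GP$, there is a polynomial matrix $g$ such that $x(n)=\xi(g(n))$ has the following properties for each $i$:
\begin{enumerate}[(i)]
\item $q_i(n)=p_i(n)x(n)$ for some row $p_i(n)$ of polynomials;
\item $\{q_i\}$ is one of the coordinates of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\otimes$ denote the Kronecker product, with indices ordered lexicographically. For $g\in G_d$, $g'\in G_{d'}$ and a row $p\in\R^d$, we have $g\otimes g'\in G_{dd'}$ and
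\begin{equation}\label{identities}
\xi(g\otimes g')=\xi(g)\otimes\xi(g'),\qquad
\xi\begin{pmatrix}1&pg\\0&g\end{pmatrix}=\begin{pmatrix}\{p\,\xi(g)\}\\ \xi(g)\end{pmatrix}.
\end{equation}
Indeed, the right-hand sides lie in $C_{dd'}$ and $C_{d+1}$. They also lie in the required lattices: if $\xi(g)=gm$ and $\xi(g')=g'm'$, they are the images of the integer columns $m\otimes m'$ and $(-[p\,\xi(g)],m)$. Since last coordinates equal $1$, all coordinates of $\xi(g)$ and of $\xi(g')$ occur among those of $\xi(g\otimes g')$.

Say that a polynomial matrix $g$ {\em represents} $q$ if $q(n)=p(n)\xi(g(n))$ for a row $p(n)$ of polynomials. The $1\times1$ identity matrix represents every polynomial. If $g$ represents $q$ and $g'$ represents $q'$, then $g\otimes g'$ represents $qq'$ and $q+q'$. The bordered matrix in \eqref{identities} represents $q$ and $\{q\}$, and hence $[q]$. So every member of $GP$ is represented. Now take the bordered matrix for each $q_i$, and let $g$ be the Kronecker product of these $l$ matrices.
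\end{proof}

Collecting powers of $n$ in (i) gives the familiar expansion (cf.\ \cite[Section 2.3]{BKS}) of any $q\in GP$:
\begin{equation}\label{expansion}
q(n)=\sum_{i=0}^k b_i(n)n^i,\qquad b_0,\dots,b_k\in GP\ \text{ bounded}.
\end{equation}

\subsection{Existence of means}

We quote the following theorem about the compact nilmanifold $G_d/\Gamma_d$.\footnote{In \cite{Lei} a polynomial sequence is a finite product of factors $a^{p(n)}$, with $a$ in the group and $p$ an integer-valued polynomial. Every polynomial matrix has this form, being a product of elementary matrices $1+cn^lE_{ij}=(1+cE_{ij})^{n^l}$ with $i<j$.}

\begin{thm}[Theorem B in \cite{Lei}]\label{orbits}
Let $g:\Z\to G_d$ be a polynomial matrix. There are a connected closed subgroup $H$ of $G_d$ and elements $y_1,\dots,y_s\in G_d$ such that, for each $j$, the orbit $Y_j=Hy_j\Gamma_d$ is closed in $G_d/\Gamma_d$, and the sequence $g(sn+j)\Gamma_d$, $n\in\Z$, lies in $Y_j$ and is well distributed there. That is, for every continuous $\Phi$ on $Y_j$, the sequence $\Phi(g(sn+j)\Gamma_d)$ has mean $\int\Phi\,d\mu_j$, where $\mu_j$ is the $H$-invariant probability measure on $Y_j$.
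\end{thm}

The conclusion extends to bounded Borel functions $\Phi$ which are continuous $\mu_j$-almost everywhere, by squeezing their real and imaginary parts between continuous functions. Note also that $\sigma\mapsto\sigma y_j\Gamma_d$ is a covering map $H\to Y_j$, under which Haar measure corresponds locally to a multiple of $\mu_j$.

Call a subset of $\R^l$ {\em polyhedral} if it is a Boolean combination of finitely many half-spaces, open or closed. Points and linear subspaces are polyhedral. The next result is essentially due to Bergelson and Leibman \cite{BLei}.

\begin{prop}\label{means}
Let $u=(u_1,\dots,u_l)$ be a tuple of bounded generalized polynomials. There is a compactly supported Borel probability measure $\nu$ on $\R^l$, the {\em distribution} of $u$, such that
\[
\Mean\big(1_P(u)f(u)\big)=\int_Pf\,d\nu
\]
for every polyhedral set $P$ and every continuous $f:\R^l\to\C$. Moreover, $1_P(u)e(v)$ has a mean for every $v\in GP$.
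\end{prop}

\begin{proof}
The last assertion follows from the first, applied to the tuple $(u,\{v\})$. For large $c$, the functions $(u_i+c)/(2c)$ equal their own fractional parts. So by Lemma \ref{matrix}(ii), $u$ is an affine image of some $x(n)=\xi(g(n))$, and it suffices to treat $u=x$.

Apply Theorem \ref{orbits} and put $\nu=\frac1s\sum_j\xi_*\mu_j$. We only have to check that the restriction of $\Phi=(1_Pf)\circ\xi$ to $Y_j$ is continuous $\mu_j$-almost everywhere. Its lift to $H$ is
\[
\Phi(\sigma y_j\Gamma_d)=\sum_{m\in\Z^d}(1_{P\cap C_d}\,f)(\sigma y_jm),\qquad\sigma\in H,
\]
and this sum is locally finite because $C_d$ is bounded. Membership in $P\cap C_d$ is decided by the signs of finitely many affine functions $\ell$. Each function $\sigma\mapsto\ell(\sigma y_jm)$ is real analytic on the connected group $H$, so it vanishes either identically or only on a null set. In both cases its sign is locally constant almost everywhere. Hence the sum is continuous almost everywhere.
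\end{proof}

\section{Proof of Theorem A}\label{proofA}

\begin{thm}[Theorem A]\label{main}
Let $q\in GP$. Then $(\lambda q(n))_{n\in\Z}$ is w.d.\ mod $1$ for all but countably many $\lambda\in\R$ if and only if $q$ is adequate.
\end{thm}

\subsection{An auxiliary lemma}

The mechanism can be seen in two special cases.

\begin{ex}
Let $q(n)=n^k$, fix $L$, and let $\delta>0$ be small. On an interval of length $L$ near $(2\delta)^{-1/k}$ we have $e((\lambda+\delta)q(n))\approx-e(\lambda q(n))$. So the averages of these two sequences over that interval cannot both be close to a given nonzero number. For $q(n)=n\{\sqrt2n\}$, on an interval near $t/\delta$, the factor $-1$ is replaced by $e(t\{\sqrt2n\})$. This factor depends on $n$, but its average over $t$ is zero, which serves equally well.
\end{ex}

\begin{lemma}\label{key}
Let $k\ge1$ and $\eta>0$. Let $q(n)=\sum_{i=0}^kb_i(n)n^i$, where the $b_i$ are arbitrary bounded real sequences, and let $w:\Z\to\C$ satisfy $|w|\le1$. Suppose that
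\begin{enumerate}[(i)]
\item $|b_k(n)|\ge\eta$ whenever $w(n)\ne0$;
\item the mean $F(\lambda,t)=\Mean\big(w\,e(\lambda q+tb_k)\big)$ exists for all $\lambda,t\in\R$.
\end{enumerate}
Then $\Mean(w\,e(\lambda q))=0$ for all but countably many $\lambda$.
\end{lemma}

\begin{proof}
For $L\in\N$ and a closed disc $D\subset\C\setminus\{0\}$ with centre in $\Q+i\Q$ and rational radius, let
\[
S(D,L)=\{\lambda: A_I(w\,e(\lambda q))\in D\text{ for every interval $I$ of length $L$}\}.
\]
Every $\lambda$ with $\Mean(w\,e(\lambda q))\ne0$ lies in one of these countably many sets. Suppose that some $S=S(D,L)$ is uncountable. Then there are $\lambda\in\R$ and positive numbers $\delta_j\to0$ with $\lambda+\delta_j\in S$. (Otherwise each point of $S$ would be the left endpoint of an open interval missing $S$, and these intervals would be pairwise disjoint.) We claim that
\begin{equation}\label{claim}
F(\lambda,t)\in D\qquad\text{for every }t>0.
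\end{equation}

Fix $t>0$ and a multiple $N$ of $L$. Let $I_j$ be the interval of length $N$ starting at $[(t/\delta_j)^{1/k}]$. As $j\to\infty$ we have $\delta_jn^k\to t$ and $\delta_jn^i\to0$ for $i<k$, uniformly in $n\in I_j$. Hence $\max_{n\in I_j}|\delta_jq(n)-tb_k(n)|\to0$, and so
\begin{equation}\label{compare}
A_{I_j}\big(w\,e((\lambda+\delta_j)q)\big)-A_{I_j}\big(w\,e(\lambda q+tb_k)\big)\longrightarrow0 .
\end{equation}
The first average lies in $D$, since $I_j$ splits into intervals of length $L$ and $D$ is convex. By (ii), the second is within $\epsilon_N$ of $F(\lambda,t)$, where $\epsilon_N$ is independent of $j$ and tends to $0$ as $N\to\infty$. Letting $j\to\infty$ and then $N\to\infty$ proves \eqref{claim}.

On the other hand, $|\int_0^Te(tb)\,dt|\le1/(\pi|b|)$ for $b\neq0$. So by bounded convergence and (i),
\[
\left|\frac1T\int_0^TF(\lambda,t)\,dt\right|
=\lim_{N\to\infty}\left|\frac1N\sum_{n=1}^Nw(n)e(\lambda q(n))\,\frac1T\int_0^Te(tb_k(n))\,dt\right|
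\le\frac1{\pi\eta T}.
\]
By \eqref{claim} and convexity, $\frac1T\int_0^TF(\lambda,t)\,dt$ lies in $D$. Letting $T\to\infty$ gives $0\in D$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose first that $q$ is regular. For $R\in\N$ let $J_R=\{n:|q(n)|\le R\}$. If $\lambda>0$ and $n\in J_R$, then $\lambda q(n)$ is within $\lambda R$ of an integer. So if $\lambda q$ is w.d.\ mod $1$, the upper density of $J_R$ is at most $2\lambda R$. There are arbitrarily small such $\lambda$, so $J_R$ has density zero. Choose $N_1<N_2<\cdots$ with $|J_R\cap[-N,N]|\le N/R$ for all $N\ge N_R$, and put
\[
J=\bigcup_{R}\{n\in J_R:|n|\ge N_R\}.
\]
For $N_R\le N<N_{R+1}$ we have $J\cap[-N,N]\subset J_R$, so $J$ has density zero. If $n\notin J$ and $|n|\ge N_R$, then $|q(n)|>R$. Thus $q$ is adequate.

Now suppose that $q$ is adequate. Expand it as in \eqref{expansion}; since $q$ is unbounded, $k\ge1$. Let $\nu$ be the distribution of $b=(b_1,\dots,b_k)$. The set $\{n:b(n)=0\}$ has density zero, because $q$ is bounded on it. By Proposition \ref{means}, this means that $\nu(\{0\})=0$.

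For $1\le i\le k$ and $\eta\in\{1,\frac12,\frac13,\dots\}$, consider the polyhedral set
\[
P_{i,\eta}=\{z\in\R^k:|z_i|\ge\eta,\ z_{i+1}=\dots=z_k=0\}.
\]
When $b(n)\in P_{i,\eta}$, we have $q(n)=b_0(n)+\dots+b_i(n)n^i$. Apply Lemma \ref{key} to this truncated sum, with $w=1_{P_{i,\eta}}(b)$. Hypothesis (i) is clear, and (ii) holds by Proposition \ref{means}. We obtain a countable set $\Lambda\subset\R$ such that
\[
\Mean\big(1_{P_{i,\eta}}(b)\,e(\lambda q)\big)=0\qquad\text{for all $i$, all $\eta$ and all $\lambda\notin\Lambda$}.
\]
For fixed $\eta$ the sets $P_{1,\eta},\dots,P_{k,\eta}$ are disjoint, and their union $P_\eta$ increases to $\R^k\setminus\{0\}$ as $\eta\to0$. Hence, for $\lambda\notin\Lambda$,
\[
|\Mean(e(\lambda q))|\le1-\nu(P_\eta)\longrightarrow\nu(\{0\})=0 .
\]
By Weyl's criterion, $\lambda q$ is w.d.\ mod $1$ for every $\lambda$ outside the countable set $\bigcup_{m\in\Z\setminus\{0\}}m^{-1}\Lambda$. \qed

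\begin{Remark}\mbox{}
\begin{enumerate}
\item The proof does not name the exceptional values of $\lambda$. For deciding whether a given $\lambda$ is exceptional, the canonical form of \cite{Lei2} remains the appropriate tool.
\item In \cite[Section 5]{BKS}, uniform distribution along the primes is deduced from the statement of Theorem A by the $W$-trick. That deduction is unaffected, and we do not repeat it.
\end{enumerate}
\end{Remark}

\section{A multidimensional generalization of Theorem \ref{main}}\label{proofB}

As in \cite[Theorem 4.1]{BKS}, the direct implication of Theorem B allows arbitrary perturbations from $GP$.

\begin{thm}\label{multi}
Let $q_1,\dots,q_r,h_1,\dots,h_r\in GP$. If $q_1,\dots,q_r$ are adequate, then
\[
(\lambda_1q_1(n)+h_1(n),\dots,\lambda_rq_r(n)+h_r(n))_{n\in\Z}
\]
is well distributed in $\R^r/\Z^r$ for every $\lambda=(\lambda_1,\dots,\lambda_r)$ outside a countable union of proper affine subspaces of $\R^r$. Conversely, if this conclusion holds with $h_1=\dots=h_r=0$, then every $q_i$ is adequate.
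\end{thm}

The parameter can now be approached from many directions, so we need a partition which suits all of them at once.

\begin{lemma}\label{partition}
Let $g:\Z\to G_d$ be a polynomial matrix and let $\nu$ be the distribution of $\xi(g(n))$. Then $\R^d$ can be partitioned into finitely many polyhedral sets $P$ such that every linear form either vanishes on all of $P$ or is nonzero $\nu$-almost everywhere on $P$.
\end{lemma}

\begin{proof}
We use the notation of Theorem \ref{orbits}, so that $\nu=\frac1s\sum_j\xi_*\mu_j$. Choose a compact set $K\subset H$ with $Y_j=Ky_j\Gamma_d$ for all $j$. Only finitely many pairs $(j,m)$ with $m\in\Z^d$ satisfy $Ky_jm\cap C_d\ne\emptyset$. For each of them let $W_{j,m}$ be the linear span of $Hy_jm$. Partition $\R^d$ into the atoms of the Boolean algebra generated by these subspaces.

Let $P$ be an atom and $\ell$ a linear form with $\nu(P\cap\ker\ell)>0$. Then, for one of our pairs, $\sigma y_jm\in P\cap\ker\ell$ for a set of $\sigma\in K$ of positive Haar measure. By analyticity $\ell$ vanishes on $Hy_jm$, and hence on $W_{j,m}$. The atom $P$ meets $W_{j,m}$, so it is contained in $W_{j,m}$.
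\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
A countable union of proper affine subspaces is a null set. So under the hypothesis of the converse, $\lambda_iq_i$ is w.d.\ mod $1$ for arbitrarily small $\lambda_i>0$. This is all that was used in the first part of the proof of Theorem \ref{main}.

For the direct implication, write $q_\lambda=\sum_i\lambda_iq_i$. It suffices to show that if at least one $q_i$ is adequate and $h\in GP$, then $\Mean(e(q_\lambda+h))=0$ outside a countable union of proper affine subspaces. Indeed, we can apply this to $m_1q_1,\dots,m_rq_r$ and $h=\sum_im_ih_i$ for each nonzero $m\in\Z^r$, and use Weyl's criterion.

Take $x(n)$ from Lemma \ref{matrix} for $q_1,\dots,q_r$, and let $\nu$ be its distribution. Fix a set $P$ from Lemma \ref{partition} with $\nu(P)>0$, and put $w=1_P(x)e(h)$. It is enough to prove the assertion for $\Mean(w\,e(q_\lambda))$. Let $W$ be the linear span of $P$. By Lemma \ref{matrix}(i) and orthogonal projection onto $W$, there are linear maps $\beta_i:\R^r\to W$ such that
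\[
q_\lambda(n)=\sum_{i=0}^k\langle\beta_i\lambda,x(n)\rangle\,n^i\qquad\text{whenever }x(n)\in P.
\]
The subspace $V=\bigcap_{i\ge1}\ker\beta_i$ is proper, since otherwise all of $q_1,\dots,q_r$ would be bounded on a set of density $\nu(P)>0$.

Define $S=S(D,L)\subset\R^r$ as in Lemma \ref{key}, with $q_\lambda$ in place of $\lambda q$. We show that every $\lambda\in S$ has an open neighbourhood $U$ with $S\cap U\subset\lambda+V$. Countably many such neighbourhoods cover $S$, so this will finish the proof.

If there is no such $U$, then there are $\delta_j\to0$ with $\delta_j\notin V$ and $\lambda+\delta_j\in S$. Define $R_j>0$ by $\max_{i\ge1}R_j^i\|\beta_i\delta_j\|=1$. Then $R_j\to\infty$. Passing to a subsequence, we may assume that $R_j^i\beta_i\delta_j\to c_i\in W$ for $1\le i\le k$, and the $c_i$ are not all zero. Put $\psi_t(z)=\sum_{i=1}^k\langle c_i,z\rangle t^i$.

Fix $t>0$ and a multiple $N$ of $L$, and let $I_j$ be the interval of length $N$ starting at $[tR_j]$. Then $q_{\delta_j}(n)-\psi_t(x(n))\to0$ uniformly over those $n\in I_j$ with $x(n)\in P$. Hence
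\[
A_{I_j}\big(w\,e(q_{\lambda+\delta_j})\big)-A_{I_j}\big(w\,e(q_\lambda+\psi_t(x))\big)\longrightarrow0 .
\]
The mean $F(t)=\Mean\big(w\,e(q_\lambda+\psi_t(x))\big)$ exists by Proposition \ref{means}, and it lies in $D$ by the argument following \eqref{compare}. On the other hand, bounded convergence and Proposition \ref{means} give
\[
\left|\frac1T\int_0^TF(t)\,dt\right|\le\int_P\left|\frac1T\int_0^Te(\psi_t(z))\,dt\right|d\nu(z).
\]
A nonzero $c_i\in W$ is not orthogonal to all of $P$. So by Lemma \ref{partition}, the polynomial $t\mapsto\psi_t(z)$ is non-constant for $\nu$-almost every $z\in P$. For such $z$, integration by parts shows that $\int_0^Te(\psi_t(z))\,dt$ is bounded in $T$. By dominated convergence the right-hand side tends to $0$ as $T\to\infty$. Thus $0\in D$, a contradiction.
\end{proof}

\end{document}
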